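\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{.5em}{}
\titleformat{\section}[block]{\bfseries\large}{\thesection}{.5em}{}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Problem}{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
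\newcommand{\wh}{\widehat}
\DeclareMathOperator{\qvar}{qvar}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Unique factorization of quasivarieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quasivarieties of groups satisfying a nontrivial identity form a free semigroup under multiplication. This answers Problem 8.55 of the Kourovka Notebook, posed by Olshanskii in 1982. The semigroup remains free if the identity is required only of the solvable groups of the quasivariety. So the result also covers, for instance, all quasivarieties generated by linear groups of bounded degree. The main tool is an embedding theorem for wreath products, which we derive from the Chevalley--Warning theorem.
\end{abstract}

\tableofcontents

\section{Introduction, notation and first properties}

\subsection{The problem and the results.}

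A \emph{quasivariety of groups} is a class of groups defined by a set of \emph{quasi-identities}, that is, of formulas
\[
(\forall x_1,\dots,x_t)\quad r_1=1\ \&\ \dots\ \&\ r_k=1\ \longrightarrow\ r=1,
\]
where $k\ge 0$ and $r_1,\dots,r_k,r$ are group words in $x_1,\dots,x_t$. The case $k=0$ gives identities, so every variety is a quasivariety. The \emph{product} $\fM\fN$ of two quasivarieties consists of the groups having a normal subgroup in $\fM$ with factor-group in $\fN$. Under this operation the quasivarieties of groups form a semigroup (Mal'cev \cite{Mal}). Its unit is the \emph{trivial} quasivariety, which consists of the one-element groups. As is customary in this subject, a subsemigroup containing the unit is called \emph{free} if it is a free monoid.

A classical theorem of B.~H.~Neumann, Hanna Neumann and P.~M.~Neumann \cite{NNN} and of Shmel'kin \cite{Shm} says that the varieties of groups, other than the variety of all groups, form a free semigroup. Vovsi \cite{Vov} proved an analogue for bounded prevarieties of linear representations of groups. The semigroup of all quasivarieties of groups is far from free: the torsion-free groups form an idempotent in it. In 1982 Olshanskii asked whether the semigroup $\cL$ of those quasivarieties which satisfy a nontrivial identity is free \cite[Problem 8.55]{Kou}. To our knowledge, the question has remained open. Products of quasivarieties of groups are also the subject of a paper by F\"edorov \cite{Fed}; its text was not available to us, and nothing from it is used below.

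We answer the question in the affirmative, and we do so for a larger semigroup. Let $\cS$ be the set of quasivarieties whose \emph{solvable} groups satisfy a common nontrivial identity. It contains $\cL$, and it also contains many quasivarieties with no nontrivial identity, such as the one generated by a nonabelian free group (Example \ref{exLinear}). Our main result, Theorem \ref{tFree}, is that $\cS$ is a free semigroup; the freeness of $\cL$ is Corollary \ref{cKou}. We also show that the members of $\cS$ can be cancelled on either side in the semigroup of all quasivarieties (Theorem \ref{tCancel}), and that all factors of a proper variety are varieties (Corollary \ref{cVar}).

As in \cite{NNN}, we test products of classes on wreath products. For varieties, it is enough to find a given group $A$ among the \emph{homomorphic images} of a certain normal subgroup of $A\wr G$. A quasivariety need not be closed under homomorphic images, so we have to find $A$ among the \emph{subgroups}. The coordinates of an embedding of $A$ in the base group are endomorphisms of $A$, and the power maps $a\mapsto a^c$ are in general endomorphisms only for $c=0,1$. This leads to a search for relations with coefficients $0$ and $1$ in a factor-ring of the group ring of $G$. In Section \ref{sRes} we obtain such relations from the Chevalley--Warning theorem, after replacing $G$ by a large direct power.

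The rest of this section fixes the notation and collects elementary facts. For the general theory of varieties and quasivarieties we refer to \cite{HN,MalAS,Gor}.

\subsection{Products and residuals.}

A quasivariety is closed under subgroups and Cartesian products. It contains a group as soon as it contains all finitely generated subgroups of that group. We write $\qvar\cK$ and $\var\cK$ for the quasivariety and the variety generated by a class $\cK$. Both $\fM$ and $\fN$ are contained in $\fM\fN$. A nontrivial quasivariety is \emph{indecomposable} if it is not a product of two nontrivial ones.

Given a quasivariety $\fN$, every group $G$ has a least normal subgroup $\fN(G)$ with $G/\fN(G)\in\fN$. We call it the \emph{$\fN$-residual} of $G$.

\begin{Lemma}\label{lRes}
Let $\fM$ and $\fN$ be quasivarieties and $G$ a group. Then
\begin{enumerate}
\item[$\mathrm{(i)}$] $\vp(\fN(G))\le\fN(H)$ for every homomorphism $\vp:G\to H$;
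\item[$\mathrm{(ii)}$] $G\in\fM\fN$ if and only if $\fN(G)\in\fM$;
\item[$\mathrm{(iii)}$] $(\fM\fN)(G)=\fM(\fN(G))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The group $G/\vp^{-1}(\fN(H))$ embeds in $H/\fN(H)$, which gives (i). Claim (ii) holds because $\fM$ is closed under subgroups. By (i), the subgroup $\fM(\fN(G))$ is normal in $G$, and clearly the factor-group is in $\fM\fN$. If $G/D\in\fM\fN$, then $\fM(\fN(G/D))=1$ by (ii), and so $\fM(\fN(G))\le D$ by (i). This proves (iii).
\end{proof}

\subsection{Words in wreath products.}

All our wreath products are restricted. Thus $A\wr G$ is the semidirect product of $G$ and the \emph{base group} $A^{(G)}$ of finitely supported functions $f:G\to A$. The action is $gfg^{-1}={}^g\!f$, where ${}^g\!f(x)=f(g^{-1}x)$. If $H\le G$, we regard $A\wr H$ as a subgroup of $A\wr G$, with base group consisting of the functions supported in $H$. If $A\in\fM$ and $G\in\fN$, then $A\wr G\in\fM\fN$.

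Let $w=x_{i_1}^{\ve_1}\cdots x_{i_\ell}^{\ve_\ell}$, $\ve_\nu=\pm1$, be a word in $x_1,\dots,x_t$. Take $f_i\in A^{(G)}$ and $g_i\in G$ for $i=1,\dots,t$. Denote by $p_\nu$ the value at $(g_1,\dots,g_t)$ of the prefix of $w$ of length $\nu$. Put $h_\nu=p_{\nu-1}$ if $\ve_\nu=1$, and $h_\nu=p_\nu$ if $\ve_\nu=-1$. Moving the elements of $G$ to the right, we get
\begin{equation}\label{eWord}
w(f_1g_1,\dots,f_tg_t)=\Big(\prod_{\nu=1}^{\ell}{}^{h_\nu}\!f_{i_\nu}^{\,\ve_\nu}\Big)\,w(g_1,\dots,g_t).
\end{equation}

\begin{Lemma}\label{lTop}
Let $\cK$ be a nonempty class of groups such that the direct product of any two of its members embeds in one of its members. Let $\fP$ be a quasivariety and $A$ a group. If $A\wr K\in\fP$ for all $K\in\cK$, then $A\wr K\in\fP$ for all $K\in\qvar\cK$.
\end{Lemma}

\begin{proof}
Let $K\in\qvar\cK$, and suppose that a quasi-identity of $\fP$ fails in $A\wr K$ at the elements $f_1g_1,\dots,f_tg_t$. Let $\ell$ bound the lengths of the words in this quasi-identity. List the elements $g_i$ and the points of the supports of all $f_i$, without repetitions, as a tuple $k=(k_1,\dots,k_s)$. Let $\Omega$ be the finite set of words of length at most $2\ell+2$ in $s$ variables, and let $\Omega_0=\{\rho\in\Omega\mid\rho(k)=1\}$.

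For $\omega\in\Omega\setminus\Omega_0$, the quasi-identity with premises $\rho=1$, $\rho\in\Omega_0$, and conclusion $\omega=1$ fails in $K$. Hence it fails in some member of $\cK$. Taking the direct product over all such $\omega$, we find $K^*\in\cK$ and a tuple $k^*=(k_1^*,\dots,k_s^*)$ in $K^*$ such that the words of $\Omega$ vanishing at $k^*$ are exactly those of $\Omega_0$. In particular, the elements $k_j^*$ are distinct. Put $g_i^*=k_j^*$ if $g_i=k_j$. Define $f_i^*\in A^{(K^*)}$ by $f_i^*(k_j^*)=f_i(k_j)$ for all $j$, with value $1$ at all other points.

Let $w$ be a word of length at most $\ell$. By (\ref{eWord}), the base component of $w(f_1g_1,\dots,f_tg_t)$ is a product of the elements $f_{i_\nu}(k_j)^{\ve_\nu}$ placed at the points $h_\nu k_j$. These points are values at $k$ of words of length at most $\ell+1$. So two of them coincide if and only if their starred counterparts do. Also, $w(g_1,\dots,g_t)=1$ if and only if $w(g_1^*,\dots,g_t^*)=1$. Therefore $w$ vanishes at the elements $f_ig_i$ if and only if it vanishes at the elements $f_i^*g_i^*$. Our quasi-identity then fails in $A\wr K^*$, a contradiction.
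\end{proof}

\subsection{Identities of solvable groups.}

For a quasivariety $\fN$, let $\lambda(\fN)$ be the least length of a nonempty reduced word $w$ such that $w=1$ is an identity of every solvable group in $\fN$. If there is no such word, put $\lambda(\fN)=\infty$. Thus $\cS$ consists of the quasivarieties with $\lambda(\fN)<\infty$.

The next lemma is a version of the familiar fact that iterated wreath products have no common identity.

\begin{Lemma}\label{lLength}
Let $C$ be a nontrivial cyclic group, $\fN\in\cS$, and $\fM$ a quasivariety. Then $\lambda(\fM)>\lambda(\fN)$ in each of the following cases:
\begin{enumerate}
\item[$\mathrm{(i)}$] $C\wr G\in\fM$ for all $G\in\fN$;
\item[$\mathrm{(ii)}$] $A\wr C\in\fM$ for all $A\in\fN$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $w$ be a reduced word of length $\ell$, where $1\le\ell\le\lambda(\fN)$. We must find a solvable group in $\fM$ on which $w$ takes a nontrivial value.

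We keep the notation of (\ref{eWord}). Elements $g_1,\dots,g_t$ of a group $G$ define a graph with vertex set $G$ and an edge $(h,i)$ from $h$ to $hg_i$ for all $h$ and $i$. The word $w$ traces a path with consecutive vertices $p_0,\dots,p_\ell$, namely
\[
W=e_1^{\ve_1}\cdots e_\ell^{\ve_\ell},\qquad e_\nu=(h_\nu,i_\nu).
\]
This path is reduced, because $w$ is. The value at $1\in G$ of the base component in (\ref{eWord}) is obtained from $W$ by substituting $f_i(h^{-1})$ for each edge $(h,i)$. These finitely many elements can be prescribed independently. So $w$ takes a nontrivial value on $A\wr G$ whenever $W$, regarded as a word in the edges, takes a nontrivial value on $A$.

(i) Each nonempty proper subword of $w$ is shorter than $\lambda(\fN)$, and so it takes a nontrivial value on some solvable group in $\fN$. Using a finite direct product, we choose a solvable group $G\in\fN$ and $g_1,\dots,g_t\in G$ at which all these subwords are nontrivial. Then $p_0,\dots,p_{\ell-1}$ are distinct. Suppose that $e_\nu=e_1$ for some $\nu>1$. If $\ve_\nu=\ve_1$, then $p_{\nu-1}=p_0$, which is impossible. If $\ve_\nu=-\ve_1$, then $p_{\nu-1}=p_1$, so $\nu=2$ and $w$ is not reduced. Thus $e_1$ occurs in $W$ exactly once, and $W$ takes a nontrivial value on $C$. Hence $w$ takes a nontrivial value on the solvable group $C\wr G\in\fM$.

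(ii) Take $G=C$, let $g_{i_1}$ be a generator of $C$, and put $g_i=1$ for $i\ne i_1$. Since $C\in\fM$, we are done if $w(g_1,\dots,g_t)\ne1$. Otherwise $W$ is a nonempty reduced closed path, so it is not null-homotopic. The edge $e_1$ is not a loop, and contracting it is a homotopy equivalence. Consequently, deleting all letters $e_1^{\pm1}$ from $W$ leaves a word which is nontrivial in the free group on the edges. This word is shorter than $\lambda(\fN)$, so it takes a nontrivial value on some solvable group $A\in\fN$. Substituting $1$ for $e_1$, we see that $W$ does so too. Hence $w$ takes a nontrivial value on the solvable group $A\wr C\in\fM$.
\end{proof}

Let us call a quasivariety $\fN$ \emph{left stable} if there is a nontrivial cyclic group $C$ such that $C\wr G\in\fN$ for all $G\in\fN$. We call it \emph{right stable} if there is a nontrivial cyclic group $C$ such that $A\wr C\in\fN$ for all $A\in\fN$.

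\begin{Prop}\label{pS}
The following are true.
\begin{enumerate}
\item[$\mathrm{(i)}$] The sets $\cS$ and $\cL$ are closed under products and under passing to subquasivarieties.
\item[$\mathrm{(ii)}$] No member of $\cS$ is left stable or right stable.
\item[$\mathrm{(iii)}$] Every nontrivial member of $\cS$ is a finite product of indecomposable members of $\cS$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) The claim about subquasivarieties is clear. Let $u(x_1,\dots,x_t)=1$ and $v=1$ be nontrivial identities of the solvable groups in $\fM$ and in $\fN$, respectively. Let $v_1,\dots,v_t$ be copies of $v$ in disjoint sets of variables. They freely generate a free group, so the word $u(v_1,\dots,v_t)$ is nontrivial. It vanishes on every solvable $G\in\fM\fN$, because $\fN(G)\in\fM$ and $G/\fN(G)\in\fN$ are solvable. The same argument, without the word ``solvable'', applies to $\cL$.

(ii) Otherwise Lemma \ref{lLength} would give $\lambda(\fN)>\lambda(\fN)$.

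(iii) A nontrivial quasivariety $\fM$ contains a nontrivial cyclic group. So $\lambda(\fM\fN)>\lambda(\fN)$ for $\fN\in\cS$, by Lemma \ref{lLength}\,(i). It follows that a factorization of $\fP\in\cS$ has fewer than $\lambda(\fP)$ nontrivial factors. In a factorization into the greatest possible number of nontrivial factors, all of them are indecomposable, and they belong to $\cS$ by (i).
\end{proof}

\begin{Example}\label{exLinear}
Let $\cK$ be any class of linear groups of degree $n$, over arbitrary fields. Every group in $\qvar\cK$ embeds in a Cartesian product of ultraproducts of members of $\cK$ (see \cite{Gor}), and these ultraproducts are again linear of degree $n$. By Zassenhaus' theorem \cite{Zas}, the derived length of a solvable linear group is bounded in terms of its degree. The same bound then holds for all solvable groups in $\qvar\cK$, and so $\qvar\cK\in\cS$. If $\cK$ contains a nonabelian free group, then $\qvar\cK\notin\cL$.
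\end{Example}

\section{Residuals of wreath products}\label{sRes}

Throughout this section, $\fQ$ is a fixed quasivariety.

\subsection{An ideal of the group ring.}

We identify the base group of $\ZZ\wr G$ with the group ring $\ZZ G$, on which $G$ acts by left multiplication. The coefficient of $x\in G$ in $u\in\ZZ G$ is denoted by $u(x)$. Put
\[
I(G)=\fQ(\ZZ\wr G)\cap\ZZ G.
\]
This is a left ideal of $\ZZ G$, since the residual is a normal subgroup. Right multiplication of $\ZZ G$ by an element of $G$ extends to an automorphism of $\ZZ\wr G$ identical on $G$. So $I(G)$ is a two-sided ideal, by Lemma \ref{lRes}\,(i). The same lemma gives
\begin{equation}\label{eSub}
I(H)\subseteq I(G)\quad\mbox{for }H\le G.
\end{equation}

For an element $a$ of a group $A$ and $u\in\ZZ G$, let $a^u\in A^{(G)}$ be the function $x\mapsto a^{u(x)}$. With $a$ fixed, the map $u\mapsto a^u$ extends to a homomorphism $\ZZ\wr G\to A\wr G$ identical on $G$. Hence
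\begin{equation}\label{ePower}
a^u\in\fQ(A\wr G)\quad\mbox{for all }a\in A\mbox{ and }u\in I(G).
\end{equation}

We call a group $G$ \emph{$\fQ$-admissible} if there is $u\in I(G)$ with $u(1)=1$.

\begin{Lemma}\label{lAdm}
The following are true.
\begin{enumerate}
\item[$\mathrm{(i)}$] Every group $G\notin\fQ$ is $\fQ$-admissible.
\item[$\mathrm{(ii)}$] If $\fQ$ is not left stable, then some group $G\in\fQ$ is $\fQ$-admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Choose $k\ne1$ in $\fQ(G)\le\fQ(\ZZ\wr G)$. The commutator of the base element $1\in\ZZ G$ with $k$ is $1-k$, and it lies in $I(G)$.

(ii) Put $c(G)=\{u(1)\mid u\in I(G)\}$. This is a subgroup of $\ZZ$. It contains all coefficients of all elements of $I(G)$, because $I(G)$ is an ideal. Choose $G\in\fQ$ with $c(G)$ maximal, say $c(G)=d\ZZ$, where $d\ge0$. For any $H\in\fQ$, the subgroup $c(G\times H)$ contains $c(G)$ and $c(H)$, by (\ref{eSub}). So $c(H)\subseteq d\ZZ$, that is,
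\begin{equation}\label{eDiv}
I(H)\subseteq d\,\ZZ H\quad\mbox{for all }H\in\fQ.
\end{equation}
We have to show that $d=1$. Assume that $d\ne1$, and put $C=\ZZ/d\ZZ$. We will get a contradiction by proving that $C\wr H\in\fQ$ for all $H\in\fQ$.

If $H\in\fQ$, then $\fQ(\ZZ\wr H)$ lies in the base group, and so it equals $I(H)$. Thus
\[
E(H)=(\ZZ H/I(H))\rtimes H\in\fQ.
\]
If $d=0$, then $E(H)=C\wr H$ by (\ref{eDiv}), as required.

Let $d>1$. Choose $u\in I(G)$ with $u(1)=d$. By (\ref{eDiv}) we have $u=dv$, where $v\in\ZZ G$ and $v(1)=1$. Consider the homomorphism of left $H$-modules
\[
\ZZ H\longrightarrow\ZZ[G\times H]/I(G\times H),\qquad z\mapsto zv+I(G\times H).
\]
Its kernel contains $d\,\ZZ H$, since $dzv=zu$. Conversely, if $zv\in I(G\times H)$, then all coefficients of $zv$ are divisible by $d$, by (\ref{eDiv}). The coefficient of $zv$ at $h\in H$ is $z(h)$, so $z\in d\,\ZZ H$. Hence the image is isomorphic to $\ZZ H/d\,\ZZ H$. Together with $H$ it generates a copy of $C\wr H$ in $E(G\times H)\in\fQ$.
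\end{proof}

\subsection{Subsets with zero sum.}

We need the following form of the Chevalley--Warning theorem \cite{Che,War}. \emph{If several polynomials over a finite field have zero constant terms, and the sum of their degrees is less than the number of variables, then they have a common zero other than the origin.} Its use below is the standard way of finding a zero-sum subsequence in an elementary abelian $p$-group; one could quote Olson's theorem \cite{Ols} instead.

For a finite subset $T$ of a group, we write $\wh T$ for the sum of its elements in the group ring. By $G^n$ we denote the $n$th direct power of $G$.

\begin{Lemma}\label{lZero}
Let $G$ be a $\fQ$-admissible group and $m$ a positive integer. Then there are $n\ge1$ and a nonempty finite subset $T\subseteq G^n$ such that
\[
\wh T\in I(G^n)+m\,\ZZ[G^n].
\]
\end{Lemma}

\begin{proof}
For $m=1$, take $n=1$ and $T=\{1\}$. Suppose that $T_1\subseteq G^{n_1}$ and $T_2\subseteq G^{n_2}$ work for $m_1$ and $m_2$, and put $T=T_1\times T_2\subseteq G^{n_1+n_2}$. Then $\wh T=\wh T_1\wh T_2$. By (\ref{eSub}), the element $\wh T_i$ is divisible by $m_i$ modulo the two-sided ideal $I(G^{n_1+n_2})$. So $T$ works for $m_1m_2$. It remains to consider the case where $m=p$ is a prime.

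Choose $u\in I(G)$ with $u(1)=1$. Let $S$ be its support, and let $s=|S|$. Take $n\ge1$ so large that
\begin{equation}\label{eCount}
s^n>(p-1)(s-1)^n.
\end{equation}
Consider the $\FF_p$-algebra $R=\ZZ[G^n]/(I(G^n)+p\,\ZZ[G^n])$. Write $x^{(i)}$ for the copy of $x\in G$ in the $i$th direct factor. By (\ref{eSub}), we have in $R$ the relations
\[
1=-\sum_{x\in S\setminus\{1\}}u(x)\,x^{(i)},\qquad i=1,\dots,n.
\]
Given $t=(t_1,\dots,t_n)\in S^n$, multiply $t$ by the right-hand side of the $i$th relation for each $i$ with $t_i=1$. This expresses the image $\bar t$ of $t$ in $R$ as a linear combination of images of elements of $(S\setminus\{1\})^n$. Hence the $s^n$ vectors $\bar t$, $t\in S^n$, span a space of dimension at most $(s-1)^n$.

In a basis of this space, the equation
\[
\sum_{t\in S^n}\xi_t^{\,p-1}\,\bar t=0
\]
becomes a system of at most $(s-1)^n$ homogeneous equations of degree $p-1$ in $s^n$ unknowns $\xi_t\in\FF_p$. By (\ref{eCount}) and the Chevalley--Warning theorem, it has a nonzero solution. Since $\xi^{p-1}=1$ for $\xi\ne0$, the set $T=\{t\mid\xi_t\ne0\}$ is as required.
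\end{proof}

\subsection{The embedding theorem.}

Lemma \ref{lZero} will take care of the torsion in the abelianization of $A$. The free part will be compensated by endomorphisms of $A$ with cyclic image.

\begin{Thm}\label{tEmbed}
Let $G$ be a $\fQ$-admissible group and $A$ a finitely generated group. Then there is a finite direct power $H$ of $G$ such that
\begin{enumerate}
\item[$\mathrm{(i)}$] $A$ embeds in $\fQ(A\wr H)\cap A^{(H)}$;
\item[$\mathrm{(ii)}$] for every group $L$, the group $A\wr\fQ(L)$ embeds in $\fQ(A\wr(H\times L))$.
\end{enumerate}
\end{Thm}

\begin{proof}
Write $\bar A=A/A'$ additively, and let $\bar a$ be the image of $a\in A$. The group $\bar A$ is the direct sum of a finite group, say of order $m$, and a free abelian group with a basis $\bar b_1,\dots,\bar b_r$, where $r\ge0$ and $b_j\in A$. The coordinates with respect to this basis give homomorphisms $\chi_j:A\to\ZZ$ such that
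\begin{equation}\label{eTors}
m\Big(\bar a-\sum_{j=1}^r\chi_j(a)\bar b_j\Big)=0\quad\mbox{for all }a\in A.
\end{equation}
Choose $n$ and $T\subseteq G^n$ for this $m$ by Lemma \ref{lZero}. Put
\[
H=G^n\times G_1\times\dots\times G_r,
\]
where each $G_j$ is a copy of $G$, and let $D=\fQ(A\wr H)\cap A^{(H)}$.

\medskip

\emph{Step} 1. We give a sufficient condition for a function to lie in $D$. By (\ref{eSub}) there is $u\in I(H)$ with $u(1)=1$. Let $a,b\in A$. The subgroup $D$ is normal in $A\wr H$ and contains $a^u$, by (\ref{ePower}). Take the commutator of $a^u$ with the function equal to $b$ at $1$ and trivial elsewhere. The result is equal to $[a,b]$ at $1$ and trivial elsewhere. Conjugating by $H$, we conclude that $D$ contains $(A')^{(H)}$.

The factor-group $A^{(H)}/(A')^{(H)}$ is $\bar A\otimes_{\ZZ}\ZZ H$, and the image of $a^z$ in it is $\bar a\otimes z$. Consider the natural homomorphism
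\[
\pi:A^{(H)}\longrightarrow\bar A\otimes_{\ZZ}(\ZZ H/I(H)).
\]
Its kernel is generated by $(A')^{(H)}$ and the functions $a^z$ with $a\in A$ and $z\in I(H)$. Using (\ref{ePower}) again, we obtain $\ker\pi\le D$.

\medskip

\emph{Step} 2. We construct an embedding $\theta:A\to A^{(H)}$. For $j=1,\dots,r$, choose $u_j\in I(G_j)$ with $u_j(1)=1$, and put $v_j=u_j-1$. Then $v_j$ is supported in $G_j\setminus\{1\}$, and $v_j\equiv-1$ modulo $I(H)$. The elements
\[
\wh T,\quad \wh Tv_1,\quad\dots,\quad\wh Tv_r
\]
of $\ZZ H$ have pairwise disjoint supports. Define
\[
\theta(a)=a^{\wh T}\prod_{j=1}^r\big(b_j^{\chi_j(a)}\big)^{\wh Tv_j}.
\]
At a point of $T$, the function $\theta(a)$ takes the value $a$. At a point where $\wh Tv_j$ has a coefficient $c\ne0$, it takes the value $b_j^{c\chi_j(a)}$. At all other points it takes the value $1$. So every coordinate of $\theta$ is an endomorphism of $A$, and $\theta$ is a homomorphism. It is injective because $T$ is nonempty.

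\medskip

\emph{Step} 3. By the choice of $T$, we have $\wh T\equiv my$ modulo $I(H)$ for some $y\in\ZZ H$. Hence, with the second tensor factors taken modulo $I(H)$,
\[
\pi(\theta(a))=\bar a\otimes\wh T+\sum_{j=1}^r\chi_j(a)\bar b_j\otimes\wh Tv_j
=\Big(\bar a-\sum_{j=1}^r\chi_j(a)\bar b_j\Big)\otimes my.
\]
This is zero by (\ref{eTors}). So $\theta(A)\le D$ by Step 1, and (i) is proved.

By Lemma \ref{lRes}\,(i), the residual $\fQ(A\wr(H\times L))$ contains both $\theta(A)$ and $\fQ(L)$. The conjugate of $\theta(A)$ by $k\in\fQ(L)$ consists of functions supported in $kH$, and these cosets are pairwise disjoint. Therefore $\theta(A)$ and $\fQ(L)$ generate a subgroup isomorphic to $A\wr\fQ(L)$. This proves (ii).
\end{proof}

\section{Multiplication of quasivarieties}

\subsection{Quotients.}

For quasivarieties $\fN$ and $\fQ$, put
\[
\fN:\fQ=\qvar\{\fQ(L)\mid L\in\fN\}.
\]
By Lemma \ref{lRes}\,(ii), this is the least quasivariety $\fX$ such that $\fN\subseteq\fX\fQ$. It is contained in $\fN$, and it is nontrivial exactly when $\fN\not\subseteq\fQ$.

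\begin{Prop}\label{pQuot}
Let $\fM,\fN,\fP,\fQ$ be quasivarieties with $\fN\not\subseteq\fQ$. Suppose that $A\wr G\in\fP\fQ$ for all $A\in\fM$ and $G\in\fN$. Then $A\wr K\in\fP$ for all $A\in\fM$ and $K\in\fN:\fQ$.
\end{Prop}

\begin{proof}
A finitely generated subgroup of $A\wr K$ lies in $A_0\wr K$ for some finitely generated $A_0\le A$. So we may assume that $A$ is finitely generated. Choose $G\in\fN\setminus\fQ$. This group is $\fQ$-admissible by Lemma \ref{lAdm}\,(i). Let $H$ be its direct power given by Theorem \ref{tEmbed}.

If $L\in\fN$, then $H\times L\in\fN$, whence $A\wr(H\times L)\in\fP\fQ$. Thus the $\fQ$-residual of this wreath product belongs to $\fP$, and $A\wr\fQ(L)\in\fP$ by Theorem \ref{tEmbed}\,(ii). Since $\fQ(L_1)\times\fQ(L_2)\le\fQ(L_1\times L_2)$, we can apply Lemma \ref{lTop} to the class $\{\fQ(L)\mid L\in\fN\}$. This completes the proof.
\end{proof}

\begin{Cor}\label{cLeft}
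Let $\fM,\fN,\fQ$ be quasivarieties, where $\fM$ is not right stable. If $A\wr G\in\fM\fQ$ for all $A\in\fM$ and $G\in\fN$, then $\fN\subseteq\fQ$.
\end{Cor}

\begin{proof}
Otherwise $\fN:\fQ$ contains a nontrivial cyclic group $C$. Proposition \ref{pQuot}, with $\fP=\fM$, gives $A\wr C\in\fM$ for all $A\in\fM$, a contradiction.
\end{proof}

\subsection{Cancellation laws.}

In the next theorem a condition is imposed only on the factor being cancelled.

\begin{Thm}\label{tCancel}
Let $\fM,\fN,\fP,\fQ$ be quasivarieties of groups.
\begin{enumerate}
\item[$\mathrm{(i)}$] If $\fQ$ is not left stable and $\fM\fQ\subseteq\fP\fQ$, then $\fM\subseteq\fP$.
\item[$\mathrm{(ii)}$] If $\fM$ is not right stable and $\fM\fN\subseteq\fM\fQ$, then $\fN\subseteq\fQ$.
\end{enumerate}
In particular, every member of $\cS$ can be cancelled, on the left and on the right, from inclusions and equalities between products of arbitrary quasivarieties.
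\end{Thm}

\begin{proof}
(i) By Lemma \ref{lAdm}\,(ii), there is a $\fQ$-admissible group $G\in\fQ$. Let $A\in\fM$ be finitely generated, and let $H$ be given by Theorem \ref{tEmbed}. Then $H\in\fQ$, so $A\wr H\in\fM\fQ\subseteq\fP\fQ$. Hence $\fQ(A\wr H)\in\fP$. Since $A$ embeds in this residual, $A\in\fP$. Thus $\fM\subseteq\fP$.

Claim (ii) follows from Corollary \ref{cLeft}, and the last assertion follows from Proposition \ref{pS}\,(ii).
\end{proof}

\subsection{Unique factorization.}

We first compare two factorizations of length two.

\begin{Prop}\label{pRefine}
Let $\fM,\fN,\fP,\fQ\in\cS$ satisfy $\fM\fN=\fP\fQ$, and assume that $\fN\not\subseteq\fQ$. Then the nontrivial quasivariety $\fX=\fN:\fQ$ satisfies
\[
\fN=\fX\fQ\quad\mbox{and}\quad\fP=\fM\fX.
\]
\end{Prop}

\begin{proof}
We already know that $\fN\subseteq\fX\fQ$. Since $\fM\fN\subseteq\fP\fQ$, Proposition \ref{pQuot} gives
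\begin{equation}\label{eBK}
B\wr K\in\fP\quad\mbox{for all }B\in\fM\mbox{ and }K\in\fX.
\end{equation}

Now take any $A\in\fM$ and $G\in\fX\fQ$, and put $K=\fQ(G)\in\fX$. The subgroup $A^{(G)}K$ is normal in $A\wr G$, with factor-group $G/K\in\fQ$. As $K$ acts freely on $G$ by left multiplication, $A^{(G)}K$ is isomorphic to $B\wr K$, where $B$ is the restricted direct product of copies of $A$ indexed by the cosets of $K$ in $G$. Here $B\in\fM$, so $A^{(G)}K\in\fP$ by (\ref{eBK}). We have shown that
\[
A\wr G\in\fP\fQ=\fM\fN\quad\mbox{for all }A\in\fM\mbox{ and }G\in\fX\fQ.
\]
The quasivariety $\fM$ is not right stable, so Corollary \ref{cLeft} yields $\fX\fQ\subseteq\fN$. Thus $\fN=\fX\fQ$. Finally, $\fM\fX\fQ=\fP\fQ$, and we cancel $\fQ$ by Theorem \ref{tCancel}.
\end{proof}

\begin{Thm}\label{tFree}
The semigroup $\cS$ of all quasivarieties of groups whose solvable members satisfy a common nontrivial identity is free. Its free generators are the indecomposable quasivarieties belonging to $\cS$.
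\end{Thm}

\begin{proof}
By Proposition \ref{pS}, the set $\cS$ is a semigroup with unit, generated by its indecomposable members. Suppose that
\[
\fP_1\cdots\fP_m=\fQ_1\cdots\fQ_n,
\]
where all factors are indecomposable members of $\cS$. We show by induction on $m+n$ that $m=n$ and $\fP_i=\fQ_i$ for all $i$. If one of the products is empty, then so is the other, because a product contains its factors.

Let $m,n\ge1$. If $\fP_m\not\subseteq\fQ_n$, then Proposition \ref{pRefine} gives $\fP_m=\fX\fQ_n$ with $\fX$ nontrivial, although $\fP_m$ is indecomposable. So $\fP_m\subseteq\fQ_n$, and by symmetry $\fP_m=\fQ_n$. It remains to cancel this factor by Theorem \ref{tCancel} and to apply the induction hypothesis.
\end{proof}

\begin{Cor}\label{cKou}
The semigroup $\cL$ of all quasivarieties of groups satisfying a nontrivial identity is free.
\end{Cor}

\begin{proof}
By Proposition \ref{pS}\,(i), $\cL$ is a subsemigroup of $\cS$ which contains all factors of each of its members. Hence it is generated by a subset of the free generators of $\cS$.
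\end{proof}

The usual properties of free semigroups now apply. For example, two members of $\cS$ commute only if they are powers of one quasivariety. Also, if $\fM,\fN\in\cS$ and $\fM^n=\fN^n$ for some $n\ge1$, then $\fM=\fN$.

\section{Varieties, free generators and examples}

\subsection{Factors of varieties.}

A variety is called \emph{proper} if it differs from the variety of all groups. Such a variety acquires no new factorizations when we pass to quasivarieties.

\begin{Cor}\label{cVar}
If a product $\fM\fN$ of quasivarieties is a proper variety, then $\fM$ and $\fN$ are varieties. Consequently, the semigroup of proper varieties is generated by a subset of the free generators of $\cS$.
\end{Cor}

\begin{proof}
Put $\fU=\var\fM$ and $\fV=\var\fN$. Let $F$ be a free group of any rank. The residual $\fN(F)$ consists of the words which vanish identically on $\fN$, so $\fN(F)=\fV(F)$. This subgroup is itself free. Hence, by Lemma \ref{lRes}\,(iii),
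\[
(\fM\fN)(F)=\fM(\fN(F))=\fU(\fV(F))=(\fU\fV)(F).
\]
Every group in $\fU\fV$ is therefore a homomorphic image of a group in $\fM\fN$. Since $\fM\fN$ is a variety, $\fU\fV\subseteq\fM\fN$. In particular, $\fU\fN\subseteq\fM\fN$ and $\fM\fV\subseteq\fM\fN$. Both $\fM$ and $\fN$ belong to $\cL$, so Theorem \ref{tCancel} gives $\fU=\fM$ and $\fV=\fN$. The last assertion follows, because a product of proper varieties is a proper variety.
\end{proof}

Thus Theorem \ref{tFree} and Corollary \ref{cVar} contain the theorem of \cite{NNN,Shm}.

\subsection{Some free generators.}

A factorization of a quasivariety forces it to contain certain extensions of cyclic groups. This gives simple tests for indecomposability.

\begin{Example}
A product of two nontrivial quasivarieties contains a nonabelian wreath product. So every nontrivial quasivariety of abelian groups is indecomposable. For a nonempty set $\sigma$ of primes, the quasivariety $\qvar\{\ZZ/p\ZZ\mid p\in\sigma\}$ satisfies $x^q=1\to x=1$ exactly for the primes $q\notin\sigma$. Hence these quasivarieties are pairwise distinct. As there are only countably many quasi-identities, both $\cL$ and $\cS$ have rank $2^{\aleph_0}$.
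\end{Example}

\begin{Example}
A product of two nontrivial quasivarieties of torsion-free groups contains the group $\langle a,b\mid bab^{-1}=a^{-1}\rangle$, in which $(ab)^2=b^2$. A group with a two-sided invariant linear order is torsion-free and satisfies $x^2=y^2\to x=y$. So every nontrivial quasivariety generated by such orderable groups is indecomposable. In view of Example \ref{exLinear}, the quasivariety generated by a nonabelian free group is one of the free generators of $\cS$.
\end{Example}

\subsection{Stable quasivarieties.}

The last two examples show what can happen outside $\cS$.

\begin{Example}
The quasivariety $\fT$ of all torsion-free groups satisfies $\fT\fT=\fT$, and all its finite groups are trivial. So Theorem \ref{tFree} becomes false if ``solvable'' is replaced by ``finite''.
\end{Example}

\begin{Example}
Suppose that $\fM$ is right stable with respect to a finite cyclic group $C$. Let $p$ be a prime dividing $|C|$, and let $\fA_p$ be the variety of abelian groups of exponent dividing $p$. By the Kaloujnine--Krasner theorem, a group with a normal subgroup $A$ of index $p$ embeds in $A\wr(\ZZ/p\ZZ)$, and hence in $A\wr C$. By induction on the index, every finitely generated group in $\fM\fA_p$ lies in $\fM$. Thus $\fM\fA_p=\fM$, and $\fM$ cannot be cancelled on the left. So right stability with respect to a finite cyclic group always makes the conclusion of Theorem \ref{tCancel}\,(ii) fail.
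\end{Example}

The last argument does not work for $C=\ZZ$, since an extension of $A$ by $\ZZ$ need not embed in the restricted wreath product. This leaves the following question.

\begin{Problem}
Which quasivarieties closed under the operation $A\mapsto A\wr\ZZ$ can be cancelled on the left in the semigroup of all quasivarieties of groups? Is the quasivariety of all orderable groups one of them?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{Che} C. Chevalley, D\'emonstration d'une hypoth\`ese de M. Artin, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{11} (1935), 73--75.

\bibitem{Fed} A. N. F\"edorov, Products of quasi-varieties of groups, \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (1987), no. 1, 41--48; English transl., \emph{Soviet Math. (Iz. VUZ)} \textbf{31} (1987), no. 1, 54--63.

\bibitem{Gor} V. A. Gorbunov, \emph{Algebraic Theory of Quasivarieties}, Consultants Bureau, New York, 1998.

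\bibitem{Kou} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}, Sobolev Institute of Mathematics, Novosibirsk; arXiv:1401.0300.

\bibitem{Mal} A. I. Mal'cev, Multiplication of classes of algebraic systems, \emph{Siberian Math. J.} \textbf{8} (1967), 254--267.

\bibitem{MalAS} A. I. Mal'cev, \emph{Algebraic Systems}, Springer, Berlin, 1973.

\bibitem{NNN} B. H. Neumann, H. Neumann and P. M. Neumann, Wreath products and varieties of groups, \emph{Math. Z.} \textbf{80} (1962), 44--62.

\bibitem{HN} H. Neumann, \emph{Varieties of Groups}, Springer, Berlin, 1967.

\bibitem{Ols} J. E. Olson, A combinatorial problem on finite Abelian groups, I, \emph{J. Number Theory} \textbf{1} (1969), 8--10.

\bibitem{Shm} A. L. Shmel'kin, The semigroup of varieties of groups (Russian), \emph{Dokl. Akad. Nauk SSSR} \textbf{149} (1963), 543--545.

\bibitem{Vov} S. M. Vovsi, The semigroup of prevarieties of linear group representations, \emph{Math. USSR-Sb.} \textbf{22} (1974), 410--426.

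\bibitem{War} E. Warning, Bemerkung zur vorstehenden Arbeit von Herrn Chevalley, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{11} (1935), 76--83.

\bibitem{Zas} H. Zassenhaus, Beweis eines Satzes \"uber diskrete Gruppen, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{12} (1938), 289--312.

\end{thebibliography}

\end{document}
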